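\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[Integral tests in time-dependent domains]
{Integral Tests for Transience/Recurrence of Diffusion Processes in Time-Dependent Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a diffusion process with generator $\frac12\Delta+b\cdot\nabla$ and normal reflection at the boundary of an expanding domain $D_t$. In one dimension we give a necessary and sufficient condition for recurrence, valid for every locally bounded drift and every growth rate. In higher dimensions, let $b=\nabla V$ and $d\mu=e^{2V}dx$. We show that $\int^\infty dt/\mu(D_t)=\infty$ implies recurrence for every smooth $V$ and every smooth increasing family of domains. The converse holds under a spectral gap condition, but not in general. If $D_t=f(t)\K$, where $\K$ need not be star-shaped, we prove for a large class of potentials that this test is exact, and we find the tail of the return time up to constant factors. The results decide the critical cases left open by Pinsky, and disprove his conjectures about them.
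\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix a bounded, connected, open set $\K\subset R^d$, $d\ge2$, which contains the origin and has a $C^3$-boundary. Fix also a nondecreasing $C^3$-function $f$ with $f(0)>1$ and $f(\infty)=\infty$, and put $D_t=f(t)\K$. Given a locally bounded vector field $b$, let $X(t)\in\bar D_t$ be the diffusion with generator $L=\frac12\Delta+b\cdot\nabla$ and normal reflection:
$$
dX(t)=dW(t)+b(X(t))\,dt+n(t,X(t))\,d\mathcal L_t .
$$
Here $W$ is a Brownian motion, $n$ is the inward unit normal and $\mathcal L$ is the boundary local time. For $b=0$ the process is constructed in \cite{BCS}; it is strong Markov and has a transition density. Girsanov's formula extends these facts to general $b$. The domains $D_t$ increase if $\K$ is star-shaped about the origin, but not in general. We also treat the one-dimensional process with generator $L=\frac12\frac{d^2}{dx^2}+B(x)\frac d{dx}$ on $[1,f(t)]$, reflected at both ends, where $B$ is locally bounded.

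Write $P_{s,x}$ for the law of the process started from $x$ at time $s$, and let $T=\inf\{t\ge s:|X(t)|\le1\}$. We call the process \emph{transient} if $|X(t)|\to\infty$ a.s., and \emph{recurrent} if $\liminf|X(t)|<\infty$ a.s., in each case for all $s,x$. A recurrent process visits every ball at arbitrarily large times (Proposition \ref{p1}). It is \emph{positive recurrent} if $E_{s,x}T<\infty$ for all large $s$ and all $|x|\ge2$, and \emph{null recurrent} otherwise.

For $b=0$ and $d\ge3$, Dembo, Huang and Sidoravicius \cite{DHS} proved transience when $\int^\infty f^{-d}dt<\infty$. They proved recurrence when this integral diverges, provided that $\K$ is a ball, or that $\K$ is star-shaped and $\int^\infty(f')^2dt<\infty$. Pinsky \cite{Pi} treated drifts bounded above or below by $\beta r^\gamma$, $\gamma>-1$, in domains whose radius is bounded above or below by $c(\log t)^{1/(1+\gamma)}$. The relevant parameter is
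$$
\Theta=\frac{2\beta c^{1+\gamma}}{1+\gamma}.
$$
In one dimension he proved transience for $\Theta>1$, and recurrence for $\Theta<1$ and for $\Theta=1$, $\gamma\ge-\frac12$. His multi-dimensional theorem uses the outer radius of $\K$ for recurrence and the inner radius for transience, so it leaves a gap unless $\K$ is a ball. It keeps the condition on $f'$, and it covers $\Theta=1$ only for $d=2$, $\gamma\ge0$. He conjectured that when $\Theta=1$ the process is always recurrent, and suspected that it is never positive recurrent.

For random walks with increasing conductances, Li and Park \cite{LP} recently proved recurrence when the limiting network is recurrent, and transience when the initial network is transient. Moumeni \cite{M} gave another proof, and an inverse-volume condition for recurrence when the environment stays fixed long enough to mix. For transience criteria based on isoperimetry, see \cite{DHMP}. Our main interest lies between the two cases of \cite{LP}: each $D_t$ is bounded, while the limiting process is transient.

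We begin with a complete answer in one dimension. Let
\begin{equation}\label{Sm}
V(x)=\int_1^xB(y)\,dy,\qquad S=\int_1^\infty e^{-2V(y)}dy,\qquad m(x)=\int_1^xe^{2V(y)}dy .
\end{equation}

\begin{theorem}\label{t1}
Consider the one-dimensional process, with any locally bounded drift $B$.

\noindent i. The process is transient if
$$
S<\infty\quad\text{and}\quad\int^\infty\frac{dt}{m(f(t))}<\infty .
$$
In all other cases it is recurrent.

\noindent ii. Assume that $S<\infty$. Let $\lambda(R)$ be the principal eigenvalue of $-L$ on $(1,R)$, with the Dirichlet condition at $1$ and the Neumann condition at $R$. Then $\lambda(R)\sim1/(2Sm(R))$ as $R\to\infty$. There exist $C$ and $s_0$ such that for all $t\ge s\ge s_0$ and all starting points with $|x|\ge2$,
\begin{equation}\label{tail}
C^{-1}e^{-\int_s^t\lambda(f(u))du}\le P_{s,x}(T>t)\le Ce^{-\int_s^t\lambda(f(u))du}.
\end{equation}
In particular, the process is positive recurrent if and only if
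\begin{equation}\label{posrec}
\int^\infty e^{-\int_{s_0}^t\lambda(f(u))du}\,dt<\infty .
\end{equation}
\end{theorem}

For a general drift in $R^d$, let $B^\pm$ be locally bounded Borel functions with
$$
B^-(|x|)\le b(x)\cdot\frac x{|x|}\le B^+(|x|),\qquad|x|\ge1 .
$$
Let $S^\pm$ and $m^\pm$ be given by \eqref{Sm} for the drift $B^\pm(r)+\frac{d-1}{2r}$. Let $r^+$ and $r^-$ be the maximum and the minimum of $|x|$ on $\partial\K$.

\begin{theorem}\label{t2}
i. Let $\K$ be star-shaped about the origin. If $S^+=\infty$ or $\int^\infty dt/m^+(r^+f(t))=\infty$, then the process is recurrent.

\noindent ii. Let $\K$ be arbitrary. If $S^-<\infty$ and $\int^\infty dt/m^-(r^-f(t))<\infty$, then the process is transient.
\end{theorem}

\begin{remark}
No condition on $f'$ is needed. For a radial drift in a ball the two parts are complementary. If $B^+(r)=\beta r^\gamma$ and $r^+f(t)\le c(\log t)^{1/(1+\gamma)}$, then part (i) gives recurrence at $\Theta=1$ for all $\gamma\ge\frac{d-2}2$. This range is the best possible, by Corollary \ref{c1}.
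\end{remark}

The next theorem closes the gap between $r^-$ and $r^+$ for gradient drifts, which need not be radial. Suppose that $b=\nabla V$ on $\{|x|\ge1\}$, with $V\in C^3(R^d)$, and put
$$
d\mu=e^{2V}dx,\qquad V^-(r)=\min_{|x|=r}V(x),\qquad\omega(r)=1+\max_{1\le|x|\le r}|x|\,|b(x)| .
$$
We assume that
\begin{equation}\label{H}
\begin{aligned}
&\liminf_{|x|\to\infty}x\cdot b(x)>-\frac d2,\\
&\int_1^\infty\omega(\Lambda r)^{2d+1}\,r^{1-d}e^{-2V^-(r)}dr<\infty\quad\text{for every }\Lambda\ge1 .
\end{aligned}
\end{equation}
This holds for Brownian motion when $d\ge3$, and for $V=k\log|x|$ in the whole transient range $k>1-\frac d2$. It also holds for every gradient drift of polynomial growth whose radial part is eventually at least $\beta|x|^\gamma$, with $\beta>0$ and $\gamma>-1$.

\begin{theorem}\label{t3}
Assume \eqref{H}, and let $\K$ be arbitrary.

\noindent i. The process is recurrent if
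\begin{equation}\label{vol}
\int^\infty\frac{dt}{\mu(D_t)}=\infty,
\end{equation}
and transient otherwise.

\noindent ii. Let $\lambda(R)$ be the principal eigenvalue of $-L$ on $R\K\cap\{|x|>1\}$, with the Dirichlet condition on the unit sphere and the Neumann condition on $\partial(R\K)$. Then $\lambda(R)\mu(R\K)$ converges to a constant $\kappa\in(0,\infty)$, and \eqref{tail} holds. In particular, \eqref{posrec} is necessary and sufficient for positive recurrence.
\end{theorem}

\begin{remark}
For $b=0$ this removes both the condition on $f'$ and the star-shape condition from \cite[Theorem 1.15(b)]{DHS}. By Brownian scaling, the unit ball can be replaced by any ball about the origin.
\end{remark}

\begin{corollary}\label{c1}
Let $\gamma>-1$ and $\beta,c>0$. If $d=1$, let $B(x)=\beta x^\gamma$ and $r^+=1$. If $d\ge2$, let $b(x)=\beta|x|^{\gamma-1}x$ for $|x|\ge1$. Suppose that $r^+f(t)=c(\log t)^{1/(1+\gamma)}$ for large $t$.

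\noindent i. For every $\K$, the process is positive recurrent if $\Theta<1$ and transient if $\Theta>1$.

\noindent ii. Let $\Theta=1$. If $d=1$, put $\alpha=1$. If $d\ge2$, suppose that the volume of $\{y\in\K:|y|>r^+-u\}$ is of exact order $u^\alpha$ as $u\to0$. Put
$$
p=\alpha-\frac d{1+\gamma}.
$$
The process is recurrent if and only if $p\ge-1$. It is null recurrent if $-1\le p<0$ and positive recurrent if $p>0$.
\end{corollary}

\begin{remark}
A ball has $\alpha=1$, and an ellipsoid centered at the origin with a single longest axis has $\alpha=\frac{d+1}2$. The critical process is therefore recurrent exactly when
$$
\gamma\ge-\tfrac12\ \ (d=1),\qquad\gamma\ge\tfrac{d-2}2\ \ (\text{ball}),\qquad\gamma\ge\tfrac{d-3}{d+3}\ \ (\text{such an ellipsoid}).
$$
In one dimension it is positive recurrent for $\gamma>0$. Thus the expectations in the remarks after Theorems 1, 2 and 3 of \cite{Pi} are all false. When $p=0$, positive recurrence depends on the constants. For $d=1$ and $\gamma=0$, Theorem \ref{t1} gives $P_{s,x}(T>t)=t^{-2\beta^2e^{2\beta}+o(1)}$.
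\end{remark}

It is natural to ask whether \eqref{vol} is the right test with no assumption on the potential or on the shape of the domains. When the domains increase, one half of this is true.

\begin{theorem}\label{t4}
Let $b=\nabla V$ with $V\in C^\infty(R^d)$, and let $d\mu=e^{2V}dx$. In place of $f(t)\K$, let $D_t$ be any nondecreasing family of bounded domains with union $R^d$. Assume that $\bar D_t$ is the image of a fixed smooth closed domain under a diffeomorphism depending smoothly on $t$.

\noindent i. If \eqref{vol} holds, then the process is recurrent.

\noindent ii. Let $\tau(t)$ be the least constant such that
$$
\inf_{a\in R}\int_{D_t}(w-a)^2d\mu\le\tau(t)\int_{D_t}|\nabla w|^2d\mu\quad\text{for all }w\in H^1(D_t).
$$
Suppose that $\tau(t)\le C\mu(D_t)(\log\mu(D_t))^{-q}$ for some $q>2$ and all large $t$. If \eqref{vol} fails, then the process is transient.
\end{theorem}

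\begin{remark}
Let $V=0$ and $d\ge3$, and let $D_t$ lie between balls about the origin of radii $f(t)$ and $Cf(t)$. Part (i) and \cite[Theorem 1.15(a)]{DHS} show that recurrence is equivalent to $\int^\infty f^{-d}dt=\infty$. This is the Brownian form of \cite[Conjecture 1.2]{DHS}. The random walk form is discussed at the end of section 7.
\end{remark}

The other half is false, and Theorem \ref{t2}(i) needs its geometric hypothesis.

\begin{theorem}\label{t5}
i. Let $\gamma>-1$, $c>0$, and $f(t)=c(\log t)^{1/(1+\gamma)}$ for large $t$. There exist $\K\subset R^2$ and a drift with $x\cdot b(x)\equiv0$ for which the process is not recurrent.

\noindent ii. Let $D_t\subset R^3$ be the ball of radius $(t+8)^{1/3}$ about the origin. There is a smooth $V$ such that the unreflected diffusion with drift $\nabla V$ is transient and $\int^\infty dt/\mu(D_t)<\infty$, and yet $\liminf|X(t)|\le1$ a.s.\ under $P_{0,0}$.
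\end{theorem}

\begin{remark}
Part (i) shows that the star-shape condition of \cite{DHS} must be added to \cite[Theorem 2(i)]{Pi}, where it is not stated. We do not obtain a necessary and sufficient condition for completely arbitrary drifts when $d\ge2$. Nor do we claim that \eqref{H} or the condition on $\tau$ is optimal.
\end{remark}

The exponential in \eqref{tail} is the adiabatic approximation, familiar for Brownian motion killed at a slowly moving boundary \cite{KR}. The point here is that its error stays bounded for every monotone $f$, however irregular its growth. After rescaling, Corollary \ref{c1} concerns a simulated annealing process, and its threshold is akin to Hajek's \cite{Ha}; see also \cite{KO}. The energy inequality behind Theorem \ref{t4} is a continuous counterpart of the accumulated current identity of Li and Park \cite{LP}. We use a term which they discard.

Section 2 contains the auxiliary results. Theorems \ref{t1}--\ref{t3} are proved in sections 3--5, Corollary \ref{c1} in section 6, and Theorems \ref{t4} and \ref{t5} in sections 7 and 8.

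We write $\mathbb B_r$ for the open ball of radius $r$ about the origin, and
$$
\delta(x)=\min(|x|-1,1),\qquad|x|\ge1 .
$$
In the proofs, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

\section{Auxiliary Results}

The first proposition uses only the fact that each compact set lies in the domain at all large times.

\begin{proposition}\label{p1}
i. Almost surely $\limsup|X(t)|=\infty$. Almost surely on $\{\liminf|X(t)|<\infty\}$, the process spends infinite time in every ball, and $|X(t)|\le1$ at arbitrarily large times.

\noindent ii. If $P_{s,x}(T<\infty)=1$ for all large $s$ and all $|x|\ge2$, then the process is recurrent. If $P_{s,x}(T=\infty)\ge c$ for all large $s$ and all $|x|=2$, then it is transient.
\end{proposition}

\begin{proof}
Fix $r>1$ and a ball $A\subset\mathbb B_r$ (for $d=1$, a subinterval of $(1,r)$). At late times the moving boundary lies outside $\mathbb B_{r+1}$. By Girsanov's formula, the process started in $\mathbb B_r$ at a late time $t$ has probability bounded away from zero of meeting $\{|x|\le1\}$ during $[t,t+1]$ and lying in $A$ throughout $[t+1,t+2]$. The conditional Borel--Cantelli lemma gives the second claim in (i). The first claim follows, since $r$ and $A$ are arbitrary.

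The first claim in (ii) follows from the Markov property. Under the second hypothesis, the probability of $n$ passages from $\{|x|=2\}$ to $\{|x|=1\}$ after a fixed late time is at most $(1-c)^n$. By (i), infinitely many passages occur a.s.\ on $\{\liminf|X(t)|<\infty\}$. Hence this event is null.
\end{proof}

In Propositions \ref{p2} and \ref{p4}, $Z(t)\ge1$, $t\ge s$, is a continuous semimartingale, stopped at the time $T$ when it hits $1$. Before $T$ it satisfies
\begin{equation}\label{Z}
dZ=dW+\zeta\,dt+dA,
\end{equation}
where $W$ is a one-dimensional Brownian motion and $A$ is continuous and of locally bounded variation. Since $d\langle Z\rangle=dt$, It\^o's formula applies to functions of $Z$ with a locally Lipschitz derivative.

\begin{proposition}\label{p2}
For $k\ge0$ there is an increasing $v\in C^2[1,2]$ with $v(1)=0$, $v(2)\ge1$ and $\frac12v''+kv'\le-1$. If $\zeta\le k$ and $dA\le0$ whenever $Z\le2$, then
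$$
P(T>t+1)\le C\,E\,\delta(Z(t)),\qquad t\ge s .
$$
\end{proposition}

\begin{proof}
Take $v(r)=C(1-e^{-(2k+2)(r-1)})$ with $C$ large. On $\{1<Z(t)<2\}$, let $\sigma$ be the first exit time from $(1,2)$ after $t$. If $T>t+1$, then $\sigma-t>1$ or $Z(\sigma)=2$. By It\^o's formula,
$$
P(T>t+1\mid\mathcal F_t)\le E\big(\sigma-t+v(Z(\sigma))\mid\mathcal F_t\big)\le v(Z(t))\le C\delta(Z(t)).
$$
On $\{Z(t)=1\}$ and on $\{Z(t)\ge2\}$ the bound is trivial.
\end{proof}

Now let $B$, $V$, $S$, $m$ and $\lambda$ be as in Theorem \ref{t1}. For $R\ge2$, let $\varphi_R$ be the principal eigenfunction on $[1,R]$ with $\varphi_R'(1)=1$, extended by the constant $\varphi_R(R)$ to $(R,\infty)$.

\begin{proposition}\label{p3}
Assume that $S<\infty$. Then $\varphi_R$ is nondecreasing, $\lambda$ is nonincreasing, and $\lambda(R)\sim1/(2Sm(R))$. For $2\le R\le R'$,
\begin{equation}\label{sturm}
c\delta\le\varphi_R\le\varphi_{R'}\le S,\qquad\frac{\varphi_{R'}}{\varphi_{R'}(R')}\le\frac{\varphi_R}{\varphi_R(R)} .
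\end{equation}
\end{proposition}

\begin{proof}
On $[1,R]$ we have
\begin{equation}\label{flux}
e^{2V(x)}\varphi_R'(x)=1-2\lambda(R)\int_1^x\varphi_Re^{2V}dy,
\end{equation}
and this quantity decreases from $1$ to $0$. So $\varphi_R$ is nondecreasing and at most $S$. Using $\varphi_R$ in the Rayleigh quotient on $(1,R')$ gives $\lambda(R')\le\lambda(R)$. On $[1,R]$, the Wronskian $e^{2V}(\varphi_{R'}'\varphi_R-\varphi_{R'}\varphi_R')$ starts from $0$ and has derivative $2(\lambda(R)-\lambda(R'))e^{2V}\varphi_R\varphi_{R'}\ge0$. Hence $\varphi_{R'}/\varphi_R$ is nondecreasing on $(1,R]$, and also on $[R,\infty)$, where $\varphi_R$ is constant. Its limit at $1$ is $1$. Since $\varphi_2\ge c\delta$, this proves \eqref{sturm}.

As $S<\infty$, the Cauchy--Schwarz inequality gives $m(\infty)=\infty$. Taking $x=R$ in \eqref{flux} gives $2\lambda(R)\int_1^R\varphi_Re^{2V}=1$, so $\lambda(R)\to0$. Then \eqref{flux} shows that $\varphi_R(x)\to\int_1^xe^{-2V}$ for each $x$. Since $\varphi_R$ is nondecreasing and at most $S$, it follows that $\int_1^R\varphi_Re^{2V}\sim Sm(R)$.
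\end{proof}

\begin{proposition}\label{p4}
Let $r(t)\ge2$ be a deterministic nondecreasing function.

\noindent i. Suppose that $\zeta\le B(Z)$, $dA\le0$ and $Z(t)\le r(t)$. If $S=\infty$, then $Z$ is a.s.\ bounded. If $S<\infty$, then $P(T>t)\le C\exp(-\int_s^t\lambda(r(u))du)$.

\noindent ii. Suppose that $\zeta\ge B(Z)$, that $Z(s)\ge2$, and that $dA$ is carried by $\{t:Z(t)\ge r(t)\}$. If $S<\infty$, then $P(T>t)\ge c\exp(-\int_s^t\lambda(r(u))du)$.

\noindent The constants depend only on $B$.
\end{proposition}

\begin{proof}
Put $t_n=s+n$ and $R_n=r(t_n)$.

(i) The process $\int_1^{Z(t)}e^{-2V}$ is a nonnegative supermartingale, hence a.s.\ bounded. This settles the case $S=\infty$. Let $S<\infty$. On $[t_{n-1},t_n]$ we have $Z\le R_n$, so $e^{\lambda(R_n)t}\varphi_{R_n}(Z(t))$ is a supermartingale there. Put $y_n=E\varphi_{R_n}(Z(t_n))/\varphi_{R_n}(R_n)$. The last inequality in \eqref{sturm} gives $y_n\le e^{-\lambda(R_n)}y_{n-1}$, and $y_0\le1$. By Proposition \ref{p2} and \eqref{sturm},
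$$
P(T>t_{n+1})\le Cy_n\le C\exp\Big(-\sum_{j=1}^n\lambda(R_j)\Big)\le C\exp\Big(-\int_{t_1}^{t_{n+1}}\lambda(r(u))du\Big).
$$
Since $\lambda\le\lambda(2)$, the claim follows for all $t$.

(ii) On $[t_n,t_{n+1}]$, the derivative $\varphi_{R_n}'(Z)$ vanishes on the support of $dA$. Moreover $L\varphi_{R_n}\ge-\lambda(R_n)\varphi_{R_n}$ a.e.\ on $(1,\infty)$. So $e^{\lambda(R_n)t}\varphi_{R_n}(Z(t))$ is a submartingale on this interval. By \eqref{sturm},
$$
S\,P(T>t_n)\ge E\varphi_{R_n}(Z(t_n))\ge c\exp\Big(-\sum_{j=0}^{n-1}\lambda(R_j)\Big).
$$
The sum is at most $\lambda(2)+\int_s^{t_{n-1}}\lambda(r(u))du$, which proves the claim.
\end{proof}

The last proposition is used only for Theorem \ref{t3}, whose hypotheses we now assume. Multiplying $\K$ and dividing $f$ by the same constant, we may suppose that $\bar{\mathbb B}_5\subset\K\subset\mathbb B_{\Lambda-1}$ for some $\Lambda$. For large $R$, put
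$$
\begin{gathered}
\Omega_R=R\K\setminus\bar{\mathbb B}_1,\qquad U_j=R\K\setminus\bar{\mathbb B}_{jR}\ \ (j=1,2,3),\qquad M=\mu(\Omega_R),\\
\omega=\omega(\Lambda R),\qquad\rho_0=R^{2-d}e^{-2V^-(R)},\qquad\rho=\omega^{2d}\rho_0,\qquad\epsilon=\rho\,\omega/R .
\end{gathered}
$$
Constants below do not depend on $R$. By the first condition in \eqref{H}, $|x|^de^{2V(x)}$ is nondecreasing along rays outside a fixed ball. Hence $e^{2V}\ge\Lambda^{-d}e^{2V^-(R)}$ on $U_1$, and $e^{-2V^-(R)}\le2^de^{-2V^-(r)}$ for $r\in[R/2,R]$. The first fact gives $M\ge cR^2/\rho_0$. The second bounds $\rho$ by a constant times the integral over $[R/2,R]$ of the integrand in \eqref{H}, with $2\Lambda$ in place of $\Lambda$. Thus
\begin{equation}\label{scales}
R^2\le C\rho M,\qquad\lim_{R\to\infty}\rho(R)=0,\qquad\int^\infty\epsilon(R)\,dR<\infty .
\end{equation}

We consider functions $w\in C^2(\bar\Omega_R)$ which vanish on the unit sphere and satisfy
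\begin{equation}\label{weak}
\int_{\Omega_R}\nabla w\cdot\nabla\phi\,d\mu=\int_{\Omega_R}(F\cdot\nabla\phi+g\phi)\,d\mu
\end{equation}
for all Lipschitz $\phi$ vanishing on the unit sphere. Here $F$ and $g$ are continuous, and $F=0$ for $|x|\le3R$.

Let $\ell=\ell_0R/\omega$, where $\ell_0\in(0,1)$ is small and depends only on $\K$. For $x_0\in\bar U_2$, put $Q=R\K\cap\{|x-x_0|<\ell\}$. On the ball $\{|x-x_0|<\ell\}$ we have $\ell|\nabla V|\le1$. After dilation by $1/\ell$, the weight $e^{2V-2V(x_0)}$ is therefore uniformly Lipschitz and bounded above and below, and $\partial(R\K)$ has uniformly bounded $C^3$-norm. The standard local boundedness and gradient estimates, in the interior and for the conormal problem \cite{GT,Li}, give for every constant $a$
\begin{align}
|w(x_0)-a|&\le C\Big(\ell^{-d}\int_Q|w-a|\,dx+\ell\|F\|_\infty+\ell^2\|g\|_\infty\Big),\label{E1}\\
|\nabla w(x_0)|&\le C\Big(\ell^{-1}\osc_Qw+\ell\|g\|_\infty\Big)\quad\text{if }F=0 .\label{E2}
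\end{align}

\begin{proposition}\label{p5}
Let $w$ be as in \eqref{weak}. For $k<k'$,
\begin{equation}\label{level}
\int_{\{k<w<k'\}}|\nabla w|^2d\mu\le2M\|g\|_\infty(k'-k)+\|F\|_{L^2(\mu)}^2 .
\end{equation}
Moreover, with $N=\rho M\|g\|_\infty+\rho^{1/2}\|F\|_{L^2(\mu)}+\ell\|F\|_\infty$,
\begin{equation}\label{osc}
\osc_{U_2}w\le CN,\qquad\|w\|_\infty\le\sup_{U_2}|w|+CN .
\end{equation}
\end{proposition}

\begin{proof}
We use truncation, in the manner of Stampacchia. Take $\phi=\int_0^w1_{(k,k')}(y)dy$ in \eqref{weak}. Then $|\phi|\le k'-k$, and Young's inequality gives \eqref{level}.

Let $\tilde w(y)=w(Ry)$ on the fixed connected domain $U=\K\setminus\bar{\mathbb B}_1$. Let $a$ be a median of $\tilde w$ for Lebesgue measure, and put $H=\rho_0M\|g\|_\infty+\rho_0^{1/2}\|F\|_{L^2(\mu)}$. By \eqref{level} and the lower bound for $e^{2V}$ on $U_1$, the function $\min((\tilde w-a)^+,k)$ has Dirichlet integral over $U$ at most $C(Hk+H^2)$. It vanishes on at least half of $U$. The Sobolev--Poincar\'e inequality, with an exponent $\nu>2$, gives
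$$
k^2\,\big|\{\tilde w>a+k\}\big|^{2/\nu}\le C(Hk+H^2).
$$
So $|\{\tilde w>a+k\}|\le C(H/k)^{\nu/2}$ for $k\ge H$. Integrating in $k$, and arguing likewise for $-w$, we get $\int_U|\tilde w-a|\le CH$. In \eqref{E1}, the first term is thus at most $C\omega^dH\le CN$, and $\ell^2\le C\rho M$ by \eqref{scales}. This proves the first part of \eqref{osc}.

By \eqref{H}, there is a continuous function $\zeta_0$ with $\zeta_0(|x|)\le\frac{d-1}{2|x|}+b(x)\cdot\frac x{|x|}$ and $\zeta_0(r)=(\theta-\frac12)/r$ for large $r$, where $\theta>0$. Define $\Psi$ by $\Psi(1)=0$ and
$$
\Psi'(r)=2\int_1^r\exp\Big(-2\int_y^r\zeta_0\Big)dy .
$$
Then $L[\Psi(|x|)]\ge1$ and $0\le\Psi(r)\le Cr^2$. On $\{1<|x|<2R\}$ we have $Lw=-g/2$. The maximum principle, applied to $\pm w+\|g\|_\infty\Psi(|x|)$, gives $|w|\le\sup_{U_2}|w|+CR^2\|g\|_\infty$ there. Now use \eqref{scales}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

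Choose $s_0$ with $f(s_0)\ge2$, and let $s\ge s_0$. The stopped process $Z(t)=X(t\wedge T)$ satisfies \eqref{Z} with $\zeta=B(Z)$, and $-A$ is the local time at the moving endpoint. Both parts of Proposition \ref{p4} apply with $r=f$. Together with Proposition \ref{p3}, they prove (ii).

If $S=\infty$, then $Z$ is bounded, so $T<\infty$ a.s.\ by Proposition \ref{p1}(i). If $S<\infty$, then $\int^\infty\lambda(f(t))dt$ and $\int^\infty dt/m(f(t))$ converge or diverge together. If they diverge, \eqref{tail} gives $T<\infty$ a.s. If they converge, \eqref{tail} bounds $P_{s,x}(T=\infty)$ from below, uniformly in $s\ge s_0$ and $x\ge2$. Proposition \ref{p1}(ii) now gives (i). \hfill$\square$

\section{Proof of Theorem \ref{t2}}

Start at a time $s$ with $r^-f(s)\ge2$. The process $Z(t)=|X(t\wedge T)|$ satisfies \eqref{Z} with
$$
\zeta=\frac{d-1}{2|X|}+b(X)\cdot\frac X{|X|},\qquad dA=n(t,X)\cdot\frac X{|X|}\,d\mathcal L_t .
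$$
If $\K$ is star-shaped, then $n\cdot x\le0$ on $\partial D_t$. So Proposition \ref{p4}(i) applies with drift $B^+(r)+\frac{d-1}{2r}$ and $r(t)=r^+f(t)$. For any $\K$, reflection occurs only when $Z(t)\ge r^-f(t)$. So Proposition \ref{p4}(ii) applies with drift $B^-(r)+\frac{d-1}{2r}$ and $r(t)=r^-f(t)$. We conclude as in section 3. \hfill$\square$

\section{Proof of Theorem \ref{t3}}

We use the notation of Proposition \ref{p5}, and take $R$ large. Fix $y_0\in\partial\K$, and let $\varphi=\varphi_R$ be the positive principal eigenfunction on $\Omega_R$, normalized by $\varphi_R(Ry_0)=1$. The main task is to prove that
\begin{equation}\label{goal}
\varphi_R(x)\asymp\delta(x),\qquad|\partial_R\varphi_R(x)|\le C\epsilon(R)\delta(x),\qquad x\in\bar\Omega_R .
\end{equation}
By \eqref{scales}, $\log\varphi_R$ then has bounded total variation in $R$, in the supremum norm. This is why the speed of $f$ plays no role.

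\medskip\noindent\emph{Step 1: the eigenfunction is nearly constant far from the origin.}
Using $\delta$ in the Rayleigh quotient gives $\lambda\le C/M$. The function $\varphi$ satisfies \eqref{weak} with $F=0$ and $g=2\lambda\varphi$, so $N\le C\rho\|\varphi\|_\infty$. Since $Ry_0\in\bar U_2$, \eqref{osc} gives $\|\varphi\|_\infty\le1+C\rho\|\varphi\|_\infty$. As $\rho\to0$, we get $\|\varphi\|_\infty\le2$. Then \eqref{osc}, \eqref{level} and \eqref{E2} give in turn
\begin{equation}\label{far}
\sup_{U_2}|\varphi-1|\le C\rho,\qquad\int_{U_2}|\nabla\varphi|^2d\mu\le C\rho,\qquad\sup_{U_3}|\nabla\varphi|\le\frac{C\rho}\ell\le C\epsilon .
\end{equation}

\medskip\noindent\emph{Step 2: the derivative in $R$.}
Let $\eta$ be smooth, equal to $0$ on $[0,3]$ and to $1$ on $[4,\infty)$. Put
$$
\xi(x)=\eta(|x|/R)\,\frac xR,\qquad\Phi_h(x)=x+h\xi(x).
$$
For small $|h|$, $\Phi_h$ maps $\Omega_R$ diffeomorphically onto $\Omega_{R+h}$. It is the identity near the unit sphere and a dilation near $\partial(R\K)$. So $\varphi^h=\varphi_{R+h}\circ\Phi_h$ solves an eigenvalue problem on $\Omega_R$ whose boundary conditions do not depend on $h$. The coefficients are $C^1$ in $h$ with values in $C^{1/2}(\bar\Omega_R)$, and the eigenvalue is simple. By the implicit function theorem, $\lambda(R+h)$ and $\varphi^h\in C^{2,1/2}(\bar\Omega_R)$ are $C^1$ in $h$. In particular, $\varphi_R(x)$ is $C^1$ in $R$ and $C^2$ in $x$, up to the boundary. The function
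$$
z=\partial_h\varphi^h|_{h=0}=\partial_R\varphi+\xi\cdot\nabla\varphi
$$
vanishes on the unit sphere and at $Ry_0$.

Put $j_h=e^{2V\circ\Phi_h-2V}\det D\Phi_h$. A change of variables gives
$$
\int_{\Omega_R}j_h\,(D\Phi_h^TD\Phi_h)^{-1}\nabla\varphi^h\cdot\nabla\phi\,d\mu=2\lambda(R+h)\int_{\Omega_R}j_h\,\varphi^h\phi\,d\mu
$$
for all test functions $\phi$. Differentiating at $h=0$, we find that $z$ satisfies \eqref{weak} with
$$
F=-G\nabla\varphi,\qquad g=2(\lambda z+\lambda'\varphi+\lambda q\varphi),
$$
where $q=\operatorname{div}\xi+2\xi\cdot\nabla V$ and $G=qI-D\xi-D\xi^T$. Both $q$ and $G$ vanish for $|x|\le3R$ and are bounded by $C\omega/R$.

Take $\phi=\varphi$ in the equation for $z$. The terms containing $z$ cancel, by the equation for $\varphi$, and we are left with
$$
2\lambda'\int\varphi^2d\mu=\int G\nabla\varphi\cdot\nabla\varphi\,d\mu-2\lambda\int q\varphi^2d\mu .
$$
Since $\int|\nabla\varphi|^2d\mu=2\lambda\int\varphi^2d\mu$, this gives $|\lambda'|\le C\lambda\omega/R$. Using \eqref{far}, we therefore have
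$$
M\|g\|_\infty\le C\Big(\|z\|_\infty+\frac\omega R\Big),\qquad\|F\|_{L^2(\mu)}\le C\rho^{1/2}\frac\omega R,\qquad\ell\|F\|_\infty\le C\rho\frac\omega R .
$$
As $z(Ry_0)=0$, \eqref{osc} gives $\|z\|_\infty\le C\rho\|z\|_\infty+C\epsilon$. Hence $\|z\|_\infty\le C\epsilon$, and then $|\partial_R\varphi|\le C\epsilon$ by \eqref{far}.

On $\{1\le|x|\le2\}$ we have $\partial_R\varphi=z$, $|Lz|=|g|/2\le C\epsilon$ and $|L\varphi|\le C$. Let $v$ be the function of Proposition \ref{p2}, with $k$ a bound for $\frac{d-1}2+|b|$ on this shell. Then $L[v(|x|)]\le-1$, and the maximum principle gives $|z|\le C\epsilon v$ and $\varphi\le Cv$ there. This proves the upper bounds in \eqref{goal}.

\medskip\noindent\emph{Step 3: the lower bound and the eigenvalue.}
We claim that
\begin{equation}\label{one}
\sup\{|\varphi_R(x)-1|:\ R\text{ large},\ x\in\bar\Omega_R,\ |x|\ge r\}\to0\quad\text{as }r\to\infty .
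\end{equation}
If $|x|\ge2R$, this follows from \eqref{far}, since $R\ge r/\Lambda$. Otherwise put $R'=|x|/2<R$. The point $x$ lies in $\Omega_{R''}$ for every $R''\ge R'$. By \eqref{far} at $R'$ and by Step 2,
$$
|\varphi_R(x)-1|\le C\rho(R')+C\int_{R'}^\infty\epsilon(u)\,du .
$$
Now \eqref{one} follows from \eqref{scales}.

Choose $r_0$ such that $\varphi_R\ge\frac12$ for $|x|\ge r_0$. On $\{1<|x|<r_0\}$ we have $L\varphi_R\le0$. So $\varphi_R$ dominates the $L$-harmonic function with values $0$ on the inner sphere and $\frac12$ on the outer one. By Hopf's lemma that function is at least $c\delta$. This completes the proof of \eqref{goal}.

By \eqref{goal} and \eqref{scales}, the radial derivative $\partial_r\varphi_R$ converges uniformly on the unit sphere as $R\to\infty$, and the limit is positive. Green's formula gives
$$
\lambda(R)\int_{\Omega_R}\varphi_R\,d\mu=\frac12\int_{|x|=1}\partial_r\varphi_R\,e^{2V}d\sigma\longrightarrow\kappa\in(0,\infty).
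$$
By \eqref{one}, and since $M\to\infty$, the integral on the left is asymptotic to $\mu(R\K)$. Thus $\lambda(R)\mu(R\K)\to\kappa$.

\medskip\noindent\emph{Step 4: the tail.}
Choose $s_0$ so that the estimates above hold for $R\ge f(s_0)$, and let $s\ge s_0$. For $s\le t\le T$, put
$$
\Gamma(t)=\int_s^t\frac{\partial_R\varphi_R}{\varphi_R}(X(u))\Big|_{R=f(u)}f'(u)\,du .
$$
By \eqref{goal} and \eqref{scales}, $|\Gamma(t)|\le C\int_{f(s_0)}^\infty\epsilon(R)dR\le C$. Apply It\^o's formula to
$$
\varphi_{f(t)}(X(t))\exp\Big(\int_s^t\lambda(f(u))du-\Gamma(t)\Big),
$$
stopped at $T$. The reflection term vanishes by the Neumann condition, and the $dt$-terms cancel. The process is bounded on bounded time intervals, so it is a martingale. By \eqref{goal}, for $|x|\ge2$,
$$
E_{s,x}\big(\delta(X(t));\,T>t\big)\asymp\exp\Big(-\int_s^t\lambda(f(u))du\Big).
$$
Since $\delta\le1$, this gives the lower bound in \eqref{tail}. The upper bound follows from Proposition \ref{p2}, applied to $|X(t\wedge T)|$, because $\lambda$ is bounded. This proves (ii). Part (i) follows from (ii) and Proposition \ref{p1}(ii), as in section 3. \hfill$\square$

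\section{Proof of Corollary \ref{c1}}

Let $d\ge2$. Condition \eqref{H} holds with $V=\beta|x|^{1+\gamma}/(1+\gamma)$ on $\{|x|\ge1\}$. With $k=2\beta R^{1+\gamma}/(1+\gamma)$,
$$
\mu(R\K)=R^d\int_\K e^{k|y|^{1+\gamma}}dy+O(1).
$$
If the layer $\{y\in\K:|y|>r^+-u\}$ has volume of order $u^\alpha$, then integration over the level sets of $|y|$ shows that the last integral is of order $k^{-\alpha}\exp(k(r^+)^{1+\gamma})$. By Theorem \ref{t3},
$$
\lambda(f(t))\asymp t^{-\Theta}(\log t)^p .
$$
The same holds for $d=1$ by Theorem \ref{t1}, since $m(R)\asymp R^{-\gamma}e^k$. For any $\K$, the volume of the layer lies between constant multiples of $u^d$ and $u$, so $\lambda(f(t))=t^{-\Theta+o(1)}$. This gives (i).

Let $\Theta=1$. Then $\int^t\lambda(f(u))du$ is bounded if and only if $p<-1$. It is $o(\log t)$ if $p<0$, and of order $(\log t)^{1+p}$ if $p>0$. Now (ii) follows from \eqref{tail}. \hfill$\square$

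\section{Proof of Theorem \ref{t4}}

Fix a large $s$ and a horizon $t^*>s$. Let $\chi$ be a smooth nonincreasing function of $t$, with values in $[0,1]$, which vanishes near $t^*$. We will solve linear backward parabolic equations in $\{(t,x):s\le t\le t^*,\ x\in\bar D_t\}$, with the Neumann condition, zero data at $t^*$, and a source containing the factor $\chi$. After a change of variables these are oblique derivative problems in a cylinder, and all compatibility conditions hold. So the solutions are smooth up to the boundary \cite[Chapter IV]{LSU}.

The boundary of $D_t$ moves only outward. Hence, for such a solution $w$, Green's formula gives
\begin{equation}\label{energy}
\frac d{dt}\int_{D_t}\frac14|\nabla w|^2d\mu\ge\frac12\int_{D_t}\nabla w\cdot\nabla\partial_tw\,d\mu=-\int_{D_t}\partial_tw\,Lw\,d\mu .
\end{equation}
Since the process has a transition density, it is enough to prove each conclusion under $P_{s,x}$ for all large $s$ and almost every $x\in D_s$.

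\medskip\noindent\emph{Proof of (i).}
Let $\psi\in C_c^\infty(R^d)$ be nonnegative, with $\psi\ge1$ on $D_s$. Put $g(t)=\chi(t)/\mu(D_t)$ and $J=\int_s^{t^*}g\,dt$, and solve
$$
\partial_tw+Lw-\psi w=-g .
$$
Let $I(t)=\int_{D_t}(\frac14|\nabla w|^2+\frac12\psi w^2)\,d\mu$. By \eqref{energy},
$$
I'(t)\ge\int_{D_t}\partial_tw\,(\partial_tw+g)\,d\mu\ge-\frac14g^2\mu(D_t)\ge-\frac14g .
$$
As $I(t^*)=0$, we obtain $\int_{D_s}w(s,\cdot)^2d\mu\le2I(s)\le J/2$. On the other hand, the Feynman--Kac formula gives
$$
w(s,x)=E_{s,x}\int_s^{t^*}g(t)\,e^{-\int_s^t\psi(X(u))du}dt\ge J\,E_{s,x}\,e^{-\int_s^\infty\psi(X(u))du}.
$$
Therefore
$$
\int_{D_s}\Big(E_{s,x}\,e^{-\int_s^\infty\psi(X(u))du}\Big)^2d\mu(x)\le\frac1{2J}.
$$
By \eqref{vol}, $J$ can be made arbitrarily large. So for almost every $x$ the process a.s.\ spends infinite time in the support of $\psi$. This proves recurrence.

\medskip\noindent\emph{Proof of (ii).}
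Now let $\psi\in C_c^\infty(D_s)$ be nonnegative, with $\int\psi\,d\mu=1$, and solve $\partial_tw+Lw=-\chi\psi$. Then
$$
w(t,x)=E_{t,x}\int_t^{t^*}\chi(u)\psi(X(u))\,du\ge0 .
$$
Put $w=0$ for $t>t^*$, and let $H=\max_{t\ge s}\int\psi\,w(t,\cdot)\,d\mu$. By \eqref{energy}, and since $\chi'\le0$,
$$
\frac d{dt}\int_{D_t}\Big(\frac14|\nabla w|^2-\chi\psi w\Big)d\mu\ge\int_{D_t}(\partial_tw)^2d\mu .
$$
Integrating from $t$ to $t^*$ gives, for every $t\ge s$,
\begin{equation}\label{two}
\frac14\int_{D_t}|\nabla w(t,\cdot)|^2d\mu+\int_t^\infty\!\!\int_{D_u}(\partial_uw)^2d\mu\,du\le H .
\end{equation}

As \eqref{vol} fails, $\mu(D_t)\to\infty$. Choose $s=t_0<t_1<\cdots$ so that $\mu_k:=\mu(D_{t_k})=2^k\mu(D_s)$. For $t\ge t_k$, let $a_k(t)$ be the $\mu$-average of $w(t,\cdot)$ over $D_{t_k}$. Constants below do not depend on $t^*$ or $\chi$. The Poincar\'e inequalities on $D_s$ and on $D_{t_{k+1}}$, with \eqref{two}, give
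$$
\begin{aligned}
\Big|\int\psi\,w(t,\cdot)\,d\mu-a_0(t)\Big|&\le C\sqrt H,&&t\ge s,\\
|a_k(t)-a_{k+1}(t)|&\le\Big(\frac{4H\tau(t_{k+1})}{\mu_k}\Big)^{1/2}\le\frac{C\sqrt H}{(k+1)^{q/2}},&&t\ge t_{k+1}.
\end{aligned}
$$
By the Cauchy--Schwarz inequality and \eqref{two},
$$
\sum_k\int_{t_k}^{t_{k+1}}|a_k'(u)|\,du\le\Big(\sum_k\frac{t_{k+1}-t_k}{\mu_k}\Big)^{1/2}\sqrt H\le\Big(2\int_s^\infty\frac{dt}{\mu(D_t)}\Big)^{1/2}\sqrt H .
$$
Given $t\in[t_k,t_{k+1}]$, follow the chain
$$
a_0(t),\ a_1(t),\ \dots,\ a_k(t),\ a_k(t_{k+1}),\ a_{k+1}(t_{k+1}),\ a_{k+1}(t_{k+2}),\ \dots,
$$
whose terms are eventually zero. Since $q>2$, the bounds above give $a_0(t)\le C\sqrt H$ for all $t\ge s$. Hence $H\le C\sqrt H$, and so $a_0(s)\le C$. Letting $t^*\to\infty$ and $\chi\uparrow1$, we find that $E_{s,x}\int_s^\infty\psi(X(u))du<\infty$ for almost every $x\in D_s$. By Proposition \ref{p1}(i), $|X(t)|\to\infty$ a.s. \hfill$\square$

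\begin{remark}
For random walks, the analogue of (i) is one short step from \cite{LP}. Let $c_t$, $t=0,1,\dots$, be nondecreasing conductances, each supported on finitely many edges. Put $\pi_t(y)=\sum_zc_t(y,z)$ and $|\pi_t|=\sum_y\pi_t(y)$. Start the walk $Y$ at a vertex $x$ with $\pi_0(x)>0$, and let $\sigma$ be its first return time to $x$. Let $\nu_t$ be the law of $Y_{t\wedge\sigma}$, and let $u_t(y)=P(Y_t=y,\ \sigma>t)/\pi_t(y)$, with $0/0=0$. The proof of \cite[Lemma 2.3]{LP} shows that
$$
\sum_{t<n}\big(2u_t(x)-\langle\nu_t,u_t\rangle-\langle\nu_{t+1},u_t\rangle\big)
$$
is the energy of a flow, and so is nonnegative. Here $u_t(x)=0$ for $t\ge1$, and $\langle\nu_t,u_t\rangle\ge P(\sigma>t)^2/|\pi_t|$ by the Cauchy--Schwarz inequality. Therefore
$$
\sum_{t\ge0}\frac{P(\sigma>t)^2}{|\pi_t|}\le\frac2{\pi_0(x)} .
$$
Applying this after each return, we see that the walk a.s.\ returns infinitely often whenever $\sum_t1/|\pi_t|=\infty$. This is the recurrence half of \cite[Conjecture 1.2]{DHS}. The transience half is \cite[Theorem 1.4(a)]{DHS}.
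\end{remark}

\section{Proof of Theorem \ref{t5}}

\noindent\emph{Proof of (i).}
We use polar coordinates $(r,\theta)$. Choose a smooth $\K$ containing a dead-end corridor $G\subset\{2<r<3,\ 0<\theta<3\}$, such that
$$
G\cap\{\theta<2\}=\{2<r<3,\ 0<\theta<2\},\qquad\partial G\setminus\{\theta=0\}\subset\partial\K .
$$
Let $b(x)=|x|^{1+\gamma}(-x_2,x_1)$. On functions of $\theta$, the generator acts as $\frac1{2r^2}\partial_\theta^2+r^{1+\gamma}\partial_\theta$. Let $\eta$ be smooth and nondecreasing, with $\eta(\theta)=\theta$ on $[0,1]$ and $\eta$ constant on $[2,3]$. On $f(t)\bar G$, put
$$
u(t,x)=e^{-k(t)\eta(\theta)},\qquad k(t)=f(t)^{3+\gamma}.
$$
Then $\partial_tu\le0$. The normal derivative of $u$ vanishes on the circular walls and on the closed end of the corridor. Since $r\ge f(t)$ in the corridor, $Lu\le0$ for $\theta\le1$, and $Lu\le Ck^2e^{-k}$ for $\theta\ge1$.

Start the process in $f(s)G$ at time $s$, with $\theta=1$. As $u=1$ at $\theta=0$, It\^o's formula shows that the probability of ever reaching $\theta=0$ is at most
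$$
e^{-k(s)}+C\int_s^\infty k(t)^2e^{-k(t)}dt .
$$
This tends to $0$ as $s\to\infty$, because $k(t)/\log t\to\infty$. If the process never reaches $\theta=0$, then it stays in the corridor, and $|X(t)|\ge2f(t)\to\infty$.

\medskip\noindent\emph{Proof of (ii).}
Put $x_k=(k+2,0,0)$ for $k\ge1$. We take $V=\sum_kV_k$, where $V_k\ge0$ is smooth and supported in a closed ball $A_k$ about $x_k$ of radius less than $\frac14$, and $\int_{A_k}e^{2V_k}dx\ge k^4$. Whatever the radii, $\mu(D_t)\ge ct^{4/3}$ for large $t$. Since $V\ge0$, the Dirichlet form of the unreflected diffusion dominates that of Brownian motion in $R^3$. So this diffusion is transient, by the variational criterion \cite[Chapter 6]{Pb}.

We choose the radii inductively. Let $P^k$ be the law of the reflected process with potential $V_1+\dots+V_k$, started from the origin at time $0$. This potential is bounded, so the process is recurrent by Theorem \ref{t4}(i). Given $P^{k-1}$, choose $N_k>\max(k,N_{k-1})$ such that the event
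$$
E_k=\{|X(t)|\le1\text{ for some }t\in[k,N_k]\}
$$
satisfies $P^{k-1}(E_k)\ge1-2^{-k}$.

Under $P^{k-1}$ the process a.s.\ never hits $x_k$. Indeed, it has a density at the single time when $x_k\in\partial D_t$. After that time $x_k$ is an interior point, and points are polar in $R^3$. So we can take $A_k$ so small that it is hit by time $N_k$ with $P^{k-1}$-probability at most $2^{-k}$. Then choose $V_k$ as above.

The laws $P^j$ and $P^{j-1}$ agree until $A_j$ is hit. Hence $|P^j(E_k)-P^{j-1}(E_k)|\le2^{-j}$ for $j\ge k$. Since $D_{N_k}$ is bounded, $P_{0,0}(E_k)=P^j(E_k)$ for large $j$. Thus $P_{0,0}(E_k)\ge1-3\cdot2^{-k}$, and by the Borel--Cantelli lemma all but finitely many of the events $E_k$ occur a.s. \hfill$\square$

\end{document}
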